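\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}
\newenvironment{pf}{\par\noindent{\em Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\mm}{\overline{M}_{1,4}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Getzler's Elliptic Relation from a Restriction Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\mm$ denote the stack of stable complex curves of genus 1 with
4 markings. E.~Getzler [G] found the relation
\begin{equation}
\label{getz}
12\delta_{2,2}-4\delta_{2,3}-2\delta_{2,4}+6\delta_{3,4}
+\delta_{0,3}+\delta_{0,4}-2\delta_b=0
\end{equation}
among the symmetrized codimension 2 strata in $H^4(\mm,\Q)$.
The notation is recalled in Appendix A. R.~Pandharipande [P] proved that
(\ref{getz}) holds in the Chow group $A_2(\mm,\Q)$, using admissible
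covers and excess intersection theory. This note gives a short proof of
Pandharipande's theorem. The coefficients come out of the proof, so the
relation in cohomology is not assumed.

The plan is as follows. The class $\delta_b$ is a sum of three strata.
One of them, $\Delta_{12|34}$, generically parametrizes two lines meeting
twice, with the markings $1,2$ on one line and $3,4$ on the other.
Contract the rational tails of a stable curve to obtain a curve $E$, on
which the markings $p_i$ may coincide. Consider the restriction map
$$
H^0\big(E,\oh(p_1+p_2)\big)\longrightarrow
H^0\big(E,\oh(p_1+p_2)|_{2p_3+p_4}\big)
$$
from a 2 dimensional space to a 3 dimensional space. A function with two
poles cannot have three zeros unless it vanishes on a component, and this
forces the map to be injective away from $\Delta_{12|34}$. The cokernel
is a line bundle there, so its second Chern class vanishes. We obtain a
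formula for the class of $\Delta_{12|34}$ in terms of divisors. The sum
of the three such formulas is (\ref{getz}).

Several other proofs of the theorem are known. E.~Katz [K] applies
virtual localization to $\overline{M}_{1,4}(\mathbf{P}^1,2)$ and adds the
contributions of 13 types of fixed loci. The relation is also a
consequence of Pixton's relations [PPZ], which F.~Janda proved in Chow
[J2]. The rational Chow ring of $\mm$ was determined by P.~Belorousski
[B]. L.~Battistella and A.~Di Lorenzo [BD] and W.~Newman [N] obtain an
integral form of (\ref{getz}) from their computations of the integral
Chow ring, by patching on a stack of Gorenstein curves and by higher Chow
groups respectively. Newman's derivation is the closest to ours: he also
writes the class of $\Delta_{12|34}$ in terms of divisors and then
symmetrizes. The point of this note is that such a formula can be read
off from one map of vector bundles, with only the Whitney formula,
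excision, and one intersection number.

Maps of evaluation along the markings are a classical source of
tautological relations, see [Fa]. Colliding markings are used for the
same purpose in [J1], and the Chern character of $R\pi_*\oh(D)$ on the
universal stable curve is computed in [PRZ]. The description of Getzler's
relation by diagonals, over the compact type locus, appears in [T].
The application of the relation to elliptic plane curves in [P] is not
revisited here.

\section{Diagonals}
\label{diag}

Chow groups have $\Q$-coefficients, so those of $\mm$ and of its coarse
space agree [V]. For $S\subset\{1,2,3,4\}$ with $|S|\geq 2$, let
$\Delta_S$ be the divisor of curves with a rational tail marked by $S$,
and let $\delta_S$ be its class. Let $\delta_0$ be the class of the
divisor of curves with a nonseparating node, and let $\lambda$ be the
first Chern class of the Hodge bundle. We use two standard facts
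(see [ACG]).
\begin{enumerate}
\item[(a)] The smoothing parameters of the nodes of a curve are part of a
system of local coordinates on $\mm$. The divisors $\Delta_S$ and
$\Delta_T$ meet only if $S$ and $T$ are nested or disjoint.
\item[(b)] $\delta_0=12\lambda$, and $\lambda$ is pulled back from the
curve $\overline{M}_{1,1}$, where it has degree $\frac1{24}$.
In particular $\lambda^2=0$.
\end{enumerate}

A stable curve of genus 1 consists of a {\em core} $E$ with trees of
rational curves attached. The core is either nonsingular or a cycle of
rational curves (possibly of length 1), and $\omega_E$ is trivial.
The trees may be contracted in families: this is Hassett's reduction
morphism to the weights $(\frac14,\frac14,\frac14,\frac14)$
[H, Theorem 4.1]. So there is a flat proper family
$$
\pi: C\longrightarrow \mm
$$
whose fibers are the cores, with sections $p_1,\ldots,p_4$ in the smooth
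locus of $\pi$. A marking on a tree is sent to the point where the tree
is attached. The sections are Cartier divisors on $C$. For all $i$ and
$j$, define
$$
d_{ij}=c_1\big(p_i^*\oh_C(p_j)\big).
$$

\begin{lm}
\label{rules}
The classes $d_{ij}$ have the following properties.
\begin{enumerate}
\item[{\rm (i)}] $d_{ii}=-\lambda$.
\item[{\rm (ii)}] $d_{ij}=\sum_{S\ni i,j}\delta_S$ for $i\neq j$.
\item[{\rm (iii)}] If $i,j\in S$, then $d_{ik}$ and $d_{jk}$ have the same
restriction to $\Delta_S$ for every $k$. In particular, $d_{ij}$
restricts to $-\lambda$ on $\Delta_S$.
\end{enumerate}
\end{lm}

\begin{pf}
Since $\omega_\pi$ is trivial on fibers, it is the pull-back of
$\pi_*\omega_\pi$. The latter is the Hodge bundle, because contracting
rational trees does not change $H^1(\oh)$. Adjunction gives (i).

The sections $p_i$ and $p_j$ meet exactly over the divisors $\Delta_S$
with $i,j\in S$. Over an arc transverse to $\Delta_S$ at a general point,
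the family of stable curves is a nonsingular surface and the tail is a
$(-1)$-curve. The two markings are disjoint sections, each meeting the
tail once. After the tail is blown down, they meet with multiplicity 1.
This proves (ii).

Finally, (iii) holds because $p_i=p_j$ over $\Delta_S$.
\end{pf}

Summing (iii) over the sets $S$ containing $i$ and $j$ gives, for
distinct $i,j,k$,
\begin{equation}
\label{prod}
d_{ij}^2=-\lambda d_{ij},\qquad d_{ij}d_{ik}=d_{ij}d_{jk}.
\end{equation}
The second product is therefore symmetric in $i,j,k$. It will be denoted
by $d_{ijk}$.

\section{Two bundles}
\label{bund}

Let $P=p_1+p_2$ and $Q=2p_3+p_4$. Restriction to $Q$ defines a map
$$
\phi:\ W=\pi_*\oh_C(P)\ \longrightarrow\ F=\pi_*\big(\oh_C(P)|_Q\big).
$$
If $D$ is a nonzero effective Cartier divisor on a core $E$, then
$H^1(E,\oh(D))$ is dual to $H^0(E,\oh(-D))=0$. Hence $W$ is a vector
bundle of rank 2. Since $Q$ is finite and flat over $\mm$, the sheaf $F$
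is a vector bundle of rank 3. Both commute with base change.

\begin{lm}
\label{inj}
The map $\phi$ is injective on the fiber over every point outside
$\Delta_{12|34}$.
\end{lm}

\begin{pf}
At a point with core $E$, the kernel is $H^0(E,L)$, where
$$L=\oh_E(p_1+p_2-2p_3-p_4).$$
Suppose $s$ is a nonzero section of $L$. Since $\deg L<0$, the section
vanishes identically on some component. So $E$ is a reducible cycle.
Let $Z$ be a maximal chain of components on none of which $s$ vanishes
identically. Then $s|_Z$ has finitely many zeros, among them the two
nodes where $Z$ meets the rest of $E$. Hence $\deg L|_Z\geq 2$.
This is possible only if $Z$ contains $p_1$ and $p_2$ and contains
neither $p_3$ nor $p_4$. The two nodes then cut the stable curve into
genus 0 curves marked by $\{1,2\}$ and $\{3,4\}$, so the point lies in
$\Delta_{12|34}$.
\end{pf}

The Chern classes of both bundles are found by filtering. Put
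$$
u=d_{13}+d_{23},\qquad v=d_{14}+d_{24}.
$$
By the vanishing of $H^1$ above, $R^1\pi_*\oh_C(p_1)=0$ and
$\pi_*\oh_C(p_1)$ is the trivial line bundle spanned by the section $1$.
We obtain an exact sequence
$0\to\oh\to W\to p_2^*\oh_C(P)\to 0$, so
$$
c(W)=1+w,\qquad w=d_{12}-\lambda .
$$
The bundle $F$ has a filtration with quotients $p_3^*\oh_C(P)$,
$p_3^*\oh_C(P-p_3)$, and $p_4^*\oh_C(P-2p_3)$. Its Chern roots are
$$
x_1=u,\qquad x_2=u+\lambda,\qquad x_3=v-2d_{34}.
$$
Let $\gamma$ be the degree 2 part of $c(F)/c(W)$. Then
$\gamma=x_1x_2+(x_1+x_2-w)(x_3-w)$, that is,
\begin{equation}
\label{gam}
\gamma=u(u+\lambda)+(2u+2\lambda-d_{12})\,z,
\qquad z=v+\lambda-d_{12}-2d_{34}.
\end{equation}

\begin{lm}
\label{class}
$\gamma=\delta_{12|34}$ in $A_2(\mm)$.
\end{lm}

\begin{pf}
By Lemma \ref{inj}, the cokernel of $\phi$ is a line bundle on the
complement of $\Delta_{12|34}$, with total Chern class $c(F)/c(W)$.
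So $\gamma$ restricts to zero on this complement. Since $\Delta_{12|34}$
is irreducible of dimension 2, excision gives
$\gamma=m\,\delta_{12|34}$ for a number $m$.

To find $m$, restrict to the surface
$\Sigma=\Delta_{12}\cap\Delta_{34}\cong\overline{M}_{1,2}$.
By Lemma \ref{rules} and (a), the classes $d_{12},d_{34}$ restrict to
$-\lambda$, and $d_{13},d_{14},d_{23},d_{24}$ all restrict to the class
$d$ of the curve $\Sigma\cap\Delta_{1234}\cong\overline{M}_{1,1}$.
By (\ref{prod}), $d^2=-\lambda d$. Hence
$$
\int_\Sigma\gamma
=\int_\Sigma\Big(2d(2d+\lambda)+(4d+3\lambda)(2d+4\lambda)\Big)
=12\int_\Sigma\lambda d=\frac12 .
$$
On the other hand, $\Sigma$ meets $\Delta_{12|34}$ in one point: a cycle
of two lines, each carrying a 2-pointed tail. Two of the four smoothing
parameters cut out $\Sigma$ and the other two cut out $\Delta_{12|34}$,
so the intersection is transverse. The only nontrivial automorphism of
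this curve exchanges the two nodes of the cycle. Therefore
$\int_\Sigma\delta_{12|34}=\frac12$, and $m=1$.
\end{pf}

\section{Getzler's relation}
\label{rel}

It remains to expand (\ref{gam}). Define the symmetric classes
$$
X=d_{12}d_{34}+d_{13}d_{24}+d_{14}d_{23},\qquad
Y=d_{123}+d_{124}+d_{134}+d_{234}.
$$
The rules (\ref{prod}) give
\begin{align*}
u(u+\lambda)&=2d_{123},\\
uz&=d_{13}d_{24}+d_{14}d_{23}-2d_{123}-d_{134}-d_{234}+\lambda u,\\
d_{12}z&=2d_{124}-2d_{12}d_{34}+2\lambda d_{12}.
\end{align*}
Since $\lambda^2=0$, Lemma \ref{class} becomes
\begin{equation}
\label{one}
\delta_{12|34}=2(X-Y)
+2\lambda\,(d_{13}+d_{14}+d_{23}+d_{24}-2d_{12}-2d_{34}).
\end{equation}
Add the corresponding formulas for $\delta_{13|24}$ and $\delta_{14|23}$.
In the last bracket, each $d_{ij}$ occurs twice with coefficient $1$ and
once with coefficient $-2$. These terms cancel, and
\begin{equation}
\label{short}
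\delta_b=6(X-Y).
\end{equation}

We now write $X$ and $Y$ in terms of strata. Multiply
$d_{12}=\delta_{12}+\delta_{123}+\delta_{124}+\delta_{1234}$
term by term by $d_{ij}$, for $ij=34$ and $ij=13$. If $i,j\in S$, then
$\delta_Sd_{ij}=-\lambda\delta_S$ by Lemma \ref{rules}(iii). Otherwise,
expand $d_{ij}$ by Lemma \ref{rules}(ii) and drop the products which
vanish by (a). The result is
\begin{align*}
d_{12}d_{34}&=\delta_{12}(\delta_{34}+\delta_{1234})
+\delta_{123}\delta_{1234}+\delta_{124}\delta_{1234}
-\lambda\delta_{1234},\\
d_{12}d_{13}&=\delta_{12}(\delta_{123}+\delta_{1234})
-\lambda\delta_{123}+\delta_{124}\delta_{1234}
-\lambda\delta_{1234}.
\end{align*}
Sum each equation over the 12 even permutations of the markings. The left
sides become $4X$ and $3Y$. The even permutations act transitively on
each orbit listed in Appendix A, so a term in an orbit of size $r$
contributes $12/r$ times the orbit sum. After multiplying by 3 and 4
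respectively and using $12\lambda=\delta_0$, we find
\begin{align*}
12X&=12\delta_{2,2}+6\delta_{2,4}+18\delta_{3,4}-3\delta_{0,4},\\
12Y&=4\delta_{2,3}+8\delta_{2,4}+12\delta_{3,4}-\delta_{0,3}
-4\delta_{0,4}.
\end{align*}
By (\ref{short}), the difference is $2\delta_b$. This proves the theorem.

\begin{tm}
Getzler's relation is a rational equivalence: in $A_2(\mm,\Q)$,
$$
12\delta_{2,2}-4\delta_{2,3}-2\delta_{2,4}+6\delta_{3,4}
+\delta_{0,3}+\delta_{0,4}-2\delta_b=0 .
$$
\end{tm}

\section*{Appendix A \ \ Notation for the strata}

We follow [G], with $\delta_b$ in place of $\delta_\beta$. All classes
are fundamental classes of substacks. Each symbol in the first row of the
table is the sum of the distinct strata obtained from the entry below it
by permuting the markings. The last row gives the number of these strata.
$$
\begin{array}{c|c|c|c|c|c|c}
\delta_{2,2}&\delta_{2,3}&\delta_{2,4}&\delta_{3,4}&
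\delta_{0,3}&\delta_{0,4}&\delta_b\\ \hline
\delta_{12}\delta_{34}&\delta_{12}\delta_{123}&\delta_{12}\delta_{1234}&
\delta_{123}\delta_{1234}&\delta_0\delta_{123}&\delta_0\delta_{1234}&
\delta_{12|34}\\
3&12&6&4&4&1&3
\end{array}
$$
The six products are classes of strata by fact (a) of Section \ref{diag}.
The last entry is the class of $\Delta_{12|34}$, the image of the map
$\overline{M}_{0,4}\times\overline{M}_{0,4}\to\mm$ which glues a curve
carrying the markings $1,2$ to a curve carrying the markings $3,4$ at two
points.

The relation is written in [P] with the fundamental classes
$\bigtriangleup$ of the coarse strata. The general curve of a stratum in
$\delta_{2,4}$, $\delta_{3,4}$, or $\delta_{0,4}$ has automorphism group
of order 2, so $\bigtriangleup=2\delta$ in these three cases. In the
other four, $\bigtriangleup=\delta$. Theorem 1 is thus the relation of
[P, Theorem 1]:
$$
12{\bigtriangleup}_{2,2}-4{\bigtriangleup}_{2,3}-{\bigtriangleup}_{2,4}
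+3{\bigtriangleup}_{3,4}+{\bigtriangleup}_{0,3}
+\tfrac12{\bigtriangleup}_{0,4}-2{\bigtriangleup}_b=0 .
$$

\end{document}
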